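\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\dc}{\delta_{\mathrm c}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\RIP}{RIP}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{The Computational Threshold of Low-Rank Matrix Recovery\\ under the Restricted Isometry Property}
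\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The restricted isometry property (RIP) of rank $2r$ with any constant $\delta<1$ makes a rank-$r$ matrix identifiable from linear measurements. However, local search is only guaranteed to find the matrix for $\delta<1/2$, and convex relaxation for $\delta<1/\sqrt2$. In this paper, we determine how much restricted isometry an arbitrary efficient algorithm needs. For every fixed rank $r$ and RIP order $k\ge 2r$, we define an algebraic number $\dc(r,k)$ through a finite-dimensional optimization problem. Below this threshold, a deterministic polynomial-time algorithm recovers every positive semidefinite matrix of rank at most $r$ with an error proportional to the noise. Above it, no polynomial-time algorithm does so, assuming the hypergraph planted clique conjecture. The threshold always strictly exceeds the known guarantee for convex relaxation. In particular, $1/\sqrt2<\dc(r,2r)<0.745$ for all $r$, and $\dc(1,2)>0.739$.
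\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{low-rank matrix recovery problem}, one is given a linear operator $\cA:\RR^{n\times n}\to\RR^m$ and a vector $d\in\RR^m$, and looks for an unknown matrix $M^*$ such that
\begin{equation}\label{eq:model}
M^*\succeq0,\qquad \rank(M^*)\le r,\qquad \norm{\cA(M^*)-d}\le\eta .
\end{equation}
Here, $\eta\ge0$ is the noise level. Much of the theory of this problem rests on the following assumption about the quadratic form $\cQ(M)=\norm{\cA(M)}^2$.

\begin{definition}[\citealp{RFP}]
A quadratic form $\cQ$ on square matrices satisfies $\delta$-$\RIP_k$, where $\delta\in[0,1)$, if
\[
(1-\delta)\norm M_F^2\le\cQ(M)\le(1+\delta)\norm M_F^2\quad\text{whenever }\rank(M)\le k.
\]
An operator $\cA$ satisfies $\delta$-$\RIP_k$ if $\norm{\cA(\cdot)}^2$ does.
\end{definition}

Throughout the paper, $k\ge2r$. For any $\delta<1$, two solutions of \eqref{eq:model} are then within $2\eta/\sqrt{1-\delta}$ of each other. Hence, the only reason to demand a smaller $\delta$ is computational. The next two subsections discuss this demand, first for particular algorithms and then for all efficient ones.

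\subsection{Recovery by Local Search and Convex Relaxation}

Local search methods are applied to the factored problem
\begin{equation}\label{eq:bm}
\min_{X\in\RR^{n\times r}}\ \tfrac12\norm{\cA(XX^T)-d}^2 .
\end{equation}
\citet{ZJSL} asked how much restricted isometry is needed to rule out spurious local minima of \eqref{eq:bm}. \citet{ZSL} answered the question for $r=1$, and \citet{BL} extended their analysis to nonlinear measurements. For linear measurements, the answer is now known at every rank.

\begin{theorem}[\citealp{Z25}]\label{thm:bm}
If $\eta=0$ and $\cA$ satisfies $\delta$-$\RIP_{2r}$ with $\delta<1/2$, then every second-order critical point of \eqref{eq:bm} satisfies $XX^T=M^*$. Counterexamples exist for $\delta\ge1/2$.
\end{theorem}

Convex relaxation tolerates a larger constant. Define
\[
\rho=\sqrt{1-r/k},
\]
so that $\rho=1/\sqrt2$ when $k=2r$.

\begin{theorem}[\citealp{CZ}]\label{thm:cz}
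If $\cA$ satisfies $\delta$-$\RIP_k$ with $\delta<\rho$, then every minimizer of $\norm M_*$ subject to $\norm{\cA(M)-d}\le\eta$ satisfies $\norm{M-M^*}_F\le c\eta$, where $c$ depends only on $\delta$ and $k/r$.
\end{theorem}

The same paper shows that $\rho$ is sharp for this method as $r\to\infty$ with $k/r$ fixed.

\subsection{Recovery by Arbitrary Efficient Algorithms}

The counterexamples to Theorems~\ref{thm:bm} and~\ref{thm:cz} each defeat one method. They leave open whether a better method works for all $\delta<1$, whether none goes beyond $\rho$, or whether the truth is in between. We formalize the question as follows.

\begin{definition}\label{def:tractable}
The triple $(r,k,\delta)$ is \emph{tractable} if there are a constant $c$ and a randomized algorithm with the following property. For all $n$ and $m$, all $\cA$ satisfying $\delta$-$\RIP_k$, and all $M^*$, $d$ and $\eta>0$ satisfying \eqref{eq:model}, the algorithm maps $(\cA,d,\eta)$ in polynomial time to a matrix $M$ with $\norm{M-M^*}_F\le c\eta$, with probability at least $2/3$.
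\end{definition}

The constant $c$ and the polynomial may depend on $(r,k,\delta)$. In upper bounds, we count arithmetic operations and charge a polynomial cost for an eigenvalue decomposition. Our lower bound uses a common assumption in the complexity theory of tensor problems.

\begin{conjecture}[Hypergraph planted clique; \citealp{ZX,LZ}]\label{conj}
Fix an integer $D\ge2$ and $\epsilon\in(0,1/2)$. In the \emph{null model}, each $D$-subset of $\nu$ vertices is a hyperedge independently with probability $1/2$. In the \emph{planted model}, one also adds all $D$-subsets of a uniformly random set of $\lceil\nu^{1/2-\epsilon}\rceil$ vertices. No randomized polynomial-time test distinguishes the two models with error probabilities tending to zero as $\nu\to\infty$.
\end{conjecture}

This paper locates the boundary of tractability for every $r$ and $k$. The third possibility above turns out to be the correct one: efficient recovery is possible strictly beyond $\rho$ and, under Conjecture~\ref{conj}, becomes impossible soon afterwards. For $k=2r$, no constant $\delta\ge0.745$ is tractable, even when $r=1$.

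\subsection{Notations}

The Frobenius and nuclear norms are $\norm\cdot_F$ and $\norm\cdot_*$, and $\norm\cdot$ is the Euclidean norm of a vector or a tuple of matrices. The vector $\vect X$ stacks the columns of $X$. The symmetric bilinear form of a quadratic form $\cQ$ is $\cQ(\cdot,\cdot)$. By the singular value decomposition, every operator with the RIP satisfies
\begin{equation}\label{eq:nuc}
\norm{\cA(M)}\le\sqrt2\,\norm M_*\quad\text{for all }M.
\end{equation}

\section{Related Works}

Landscape guarantees under the RIP begin with \citet{BNS} and \citet{GJZ}, and their sharp forms are in \citet{Z25} and \citet{MZ}. Tensor lifting can turn spurious solutions into saddle points when $\delta\ge1/2$ \citep{MMLS}, but it does not come with a polynomial-time guarantee for all instances. On the convex side, the obstruction at $1/\sqrt2$ goes back to \citet{DG}, and \citet{Z26} recently showed that $\rho$ is also the threshold for the matrix LASSO. We are not aware of an earlier polynomial-time guarantee for matrix recovery beyond $\rho$.

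The hardness results of \citet{TP} and \citet{WBP} concern certifying the RIP, rather than recovery when the RIP is promised. \citet{LMW} prove, under the Small-Set Expansion Hypothesis, that the output sparsity in sparse least squares cannot scale as a sublinear power of the restricted condition number. Their result concerns vectors and does not identify a critical constant. \citet{KKMR} and \citet{BDT} derive lower bounds for sparse regression from the conjectured hardness of detecting a negative spike in a covariance matrix. We also need a negative spike, and we build it from hypergraph planted clique. \citet{BB} discuss the difficulty of producing negative spikes and give a different reduction for sparse PCA. The passage from hypergraphs to spiked tensors follows \citet{ZX}. To our knowledge, no earlier lower bound for general algorithms covers a fixed rank and a fixed $\delta<1$.

Our algorithm borrows the energy increment argument of weak regularity \citep{FK} and the use of Gaussian samples with prescribed second moments \citep{BKS}. The plan of converting any obstruction to one algorithm into a hardness proof is modeled on \citet{Rag}. Optimizing the RIP constant over all counterexamples is the viewpoint of \citet{ZSL} and \citet{BL}.

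\section{Main Results}\label{sec:main}

Suppose that an algorithm has found some directions correlated with $M^*$, while the remaining part of $M^*$ is hidden among many decoy directions. If the hidden part differs from the decoys in a linear or quadratic statistic, then an eigenvalue computation will reveal it. In a hard instance, the form $\cQ$ should therefore single out the hidden part only through cubic and quartic terms. We now describe such forms.

Fix $q\in\{1,\dots,r\}$. For $J\ge0$, consider square matrices on $\RR^r\oplus(\RR^q)^{J+1}$, with blocks indexed by $\star,0,1,\dots,J$. Block $\star$ holds the known directions, block $0$ holds the hidden ones, and the others are decoys. The indices $j$ and $l$ range over $0,\dots,J$. Put
\[
t(M)=\Big(M_{\star\star},\ \sum_{j}M_{jj}\Big),\qquad w_j(M)=(M_{\star j},M_{j\star}).
\]

\begin{definition}\label{def:template}
A \emph{template} consists of an integer $q\in\{1,\dots,r\}$, matrices $C\in\RR^{q\times r}$ and $G\in\RR^{q\times q}$, and positive semidefinite quadratic forms $\alpha,\beta,\gamma$ on the spaces of their arguments in \eqref{eq:template} below, such that
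\begin{equation}\label{eq:kernel}
G\succeq0,\qquad \norm C_F^2+\norm G_F^2=1,\qquad \beta\big((C^T,C),G\big)=0 .
\end{equation}
The template satisfies $\delta$-$\RIP_k$ if, for every $J$, this property holds for the form
\begin{equation}\label{eq:template}
\cQ(M)=\alpha(t(M))+\beta(w_0(M),M_{00})+\sum_{j\ge1}\beta(w_j(M),0)+\sum_{(j,l)\ne(0,0)}\gamma(M_{jl},M_{lj}).
\end{equation}
The \emph{computational threshold} $\dc(r,k)$ is the infimum of all $\delta$ for which some template satisfies $\delta$-$\RIP_k$.
\end{definition}

The next two theorems locate this number. They are proved in Section~\ref{sec:props}.

\begin{theorem}\label{thm:bounds}
The infimum defining $\dc(r,k)$ is attained. It is a computable algebraic number, and
\[
\rho<\dc(r,k)\le\frac{1+\rho}{3-\rho}.
\]
In particular, $1/\sqrt2<\dc(r,2r)\le(7+4\sqrt2)/17<0.745$.
\end{theorem}

\begin{theorem}\label{thm:rankone}
It holds that $\dc(1,2)>0.739$.
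\end{theorem}

Our main results state that $\dc(r,k)$ is the boundary of tractability. They are proved in Section~\ref{sec:proofs}.

\begin{theorem}[Recovery below the Threshold]\label{thm:alg}
Let $\delta<\dc(r,k)$. There are a constant $c=c(r,k,\delta)$ and a deterministic algorithm such that the following holds whenever $\cA$ satisfies $\delta$-$\RIP_k$ and \eqref{eq:model} is satisfied. Given $\cA$, $d$ and an integer $\ell\ge1$, the algorithm returns in $c\,\ell\,(nm)^{O(1)}$ operations a matrix $M\succeq0$ of rank at most $r$ with
\[
\norm{M-M^*}_F\le c\,\big(\eta+2^{-\ell}\norm d\big).
\]
The exponent is an absolute constant. In particular, $(r,k,\delta)$ is tractable.
\end{theorem}

\begin{theorem}[Hardness above the Threshold]\label{thm:hard}
Assume Conjecture~\ref{conj}. If $\dc(r,k)<\delta<1$, then $(r,k,\delta)$ is not tractable.
\end{theorem}

In terms of the restricted condition number, Theorem~\ref{thm:bounds} reads
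\[
\frac{1+\rho}{1-\rho}<\frac{1+\dc}{1-\dc}\le\frac{1+\rho}{1-\rho}+1 .
\]
Thus, at every rank and every order, the condition number allowed by Theorem~\ref{thm:cz} can be improved, but under Conjecture~\ref{conj} only by at most one. The lower bound covers overparameterization, lifting to tensors of fixed order, and every fixed level of the sum-of-squares hierarchy, whenever these run in polynomial time. It also applies to noisy recovery with the nonlinear losses of \citet{BL}, which include the quadratic loss.

The results have two limitations. The constant in Theorem~\ref{thm:alg} comes from enumeration and a compactness argument, so the algorithm is not practical. Theorem~\ref{thm:hard} uses noise, whose size is an arbitrarily small constant fraction of $\norm{M^*}_F$, and does not exclude algorithms that only work on exact data.

\section{Properties of the Threshold}\label{sec:props}

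We will often write the forms of a template as
\begin{equation}\label{eq:factor}
\alpha(t)=\norm{F_1t}^2,\qquad\beta(w,N)=\norm{F_2w+F_3N}^2,\qquad\gamma(N,N')=\norm{F_4N+F_5N'}^2
\end{equation}
with linear maps $F_1,\dots,F_5$. Both lower bounds on $\dc$ use the following lemma.

\begin{lemma}\label{lem:vector}
If a template satisfies $\delta$-$\RIP_k$, then $G\ne0$. Rescale $(C,G)$ so that $\tr G=1$, and let
\[
E=\begin{bmatrix}0&C^T\\C&G\end{bmatrix}.
\]
There are a linear map $a$ on $\RR^{(r+q)\times(r+q)}$ and a number $v\ge0$ such that, with $z=a(E)$, the form
\[
\bar\cQ(X,\xi)=\Big\lVert a(X)+\Big(\sum_{j=1}^J\xi_j\Big)z\Big\rVert^2+v\norm\xi^2
\]
lies between $(1\pm\delta)(\norm X_F^2+\norm\xi^2)$ whenever $\rank(X)$ plus the number of nonzero entries of $\xi\in\RR^J$ is at most $k$.
\end{lemma}
\begin{proof}
Regard $X$ and $E$ as matrices supported on the blocks $\star$ and $0$. If $G=0$, then $\cQ(E)=0$ by \eqref{eq:kernel}, although $0<\rank(E)\le2r$. This contradicts the RIP.

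Let $a(X)=(F_1t(X),F_2w_0(X)+F_3X_{00})$, so that $z=(F_1(0,G),0)$. By the spectral decomposition of $G$, there are independent and identically distributed rank-one orthogonal projectors $R_1,\dots,R_J$ with mean $G$. Form $M$ by adding $\xi_jR_j$ to $X$ in the $j$th diagonal block for each $j\ge1$. Then $\rank(M)\le k$ and $\norm M_F^2=\norm X_F^2+\norm\xi^2$. Moreover, $\EE\cQ(M)=\bar\cQ(X,\xi)$ with $v=\EE\norm{F_1(0,R_1-G)}^2+\EE\gamma(R_1,R_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
\emph{Upper bound.} Take $q=r$, $C=0$, $G=I_r/\sqrt r$ and
\[
\alpha(K,N)=\norm K_F^2+\frac{(\tr K+\tr N)^2}k,\quad
\beta(w,N)=\norm w^2+\norm N_F^2-\frac{(\tr N)^2}r,\quad
\gamma(N,N')=\norm N_F^2 .
\]
This is a template, and $\cQ(M)=\norm M_F^2+(\tr M)^2/k-(\tr M_{00})^2/r$. Let $\rank(M)\le k$. Then $\cQ(M)\le2\norm M_F^2$.

For a lower bound on $\cQ(M)$, let $P_0$ be the projector onto block $0$. After enlarging $J$ if needed, let $\Pi$ be an orthogonal projector of rank $k$ with $\Pi M=M$. With $f=\Pi P_0/\sqrt r$ and $g=\Pi/\sqrt k$, we have
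\[
\cQ(M)=\norm M_F^2-\big(\langle f,M\rangle^2-\langle g,M\rangle^2\big).
\]
Here, $\norm g_F=1$, $s:=\norm f_F^2\in[0,1]$ and $\langle f,g\rangle^2=s^2(1-\rho^2)$. The nonzero eigenvalues of the form in parentheses are therefore roots of
\[
\lambda^2+(1-s)\lambda-s+s^2(1-\rho^2).
\]
This polynomial increases for $\lambda\ge0$. Its value at $\rho$ is $(1-s)(\rho^2(1+s)+\rho-s)$, which is nonnegative because $\rho^2+\rho>1$. Hence, $\cQ(M)\ge(1-\rho)\norm M_F^2$. Multiplying the three forms by $2/(3-\rho)$ gives the constant $(1+\rho)/(3-\rho)$.

\emph{Attainment and algebraicity.} Orthogonal changes of coordinates in the index $j\in\{1,\dots,J\}$ preserve \eqref{eq:template}, the rank and the norm. The row and column spaces of a matrix of rank at most $k$ involve at most $2kq$ directions of $\RR^J$. It thus suffices to impose the RIP for $J=2kr$. Each of $\alpha,\beta,\gamma$ is dominated by $\cQ$ on a suitable choice of blocks, so \eqref{eq:nuc} bounds their coefficients. By compactness, the infimum is attained. The admissible values of $\delta$ are described by a first-order formula over the reals with rational coefficients. By the Tarski--Seidenberg theorem, their minimum is algebraic and computable.

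\emph{Strict lower bound.} It remains to show that no template satisfies $\rho$-$\RIP_k$. Suppose that one does, and apply Lemma~\ref{lem:vector}. We use the polytope argument of \citet{CZ} and then rule out its equality case.

Write $E=E_+-E_-$ for the positive and negative parts. Since $E$ has a zero principal block of size $r$, we have $\rank(E_+)\le q\le r$. Let $\sigma=\tr(E_+)/(k-r)$. Split $E_-=E_1+E_2$ spectrally, where $E_1$ contains the $s$ eigenvalues that are at least $\sigma$. Since $\tr E=1$,
\[
\tr E_2+1=\tr E_+-\tr E_1\le(k-r-s)\sigma .
\]
Take $J>\max\{k,1/\sigma\}$. List the nonzero eigenvalues of $E_2$ together with $J$ copies of $1/J$, and divide the list by $\sigma$. The resulting vector has entries in $(0,1)$ and sum at most $k-r-s$. It is therefore the mean of a random $0/1$ vector with at most $k-r-s$ ones. If $s=0$, it lies in the relative interior of the convex hull of the $0/1$ vectors with exactly $k-r$ ones, and we give each of them positive probability.

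Multiplying by $\sigma$, we obtain a random pair $T=(X,\xi)$ in which $X$ is diagonal in the eigenbasis of $E$, $\EE X=E_2$ and $\EE\sum_j\xi_j=1$. It is orthogonal to $H=(E_+-E_1,0)$, and
\[
\norm T^2\le(k-r)\sigma^2\le\frac r{k-r}\norm{E_+}_F^2\le(\rho^{-2}-1)\norm H^2 .
\]
The form $\Delta=\langle\cdot,\cdot\rangle-\bar\cQ(\cdot,\cdot)$ has norm at most $\rho$ on the span of $H$ and $T$. Since $a(E_+-E_1)=a(E_2)+z$, we have $\EE\bar\cQ(H,H-T)=0$. Consequently,
\[
\norm H^2=\EE\Delta(H,H-T)\le\rho\norm H\,\EE\norm{H-T}\le\norm H^2 .
\]
Equality must hold throughout. Thus $s=0$, and each possible $T$ satisfies $\norm{H-T}=\norm H/\rho$ and $\Delta(H,H-T)=\rho\norm H\norm{H-T}$.

Choose $T=(0,\xi)$, where $\xi$ has $k-r$ entries equal to $\sigma$. View $\Delta$ as a symmetric operator on the span of $H$ and $T$. Equality in the Cauchy--Schwarz inequality gives $\Delta H=\rho^2(H-T)$ and $\Delta(H-T)=H$. It follows that
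\[
\bar\cQ(H)=\bar\cQ(H,T)=\rho^2\norm T^2,\qquad\bar\cQ(T)=(1+\rho^2)\norm T^2 .
\]
The definition of $\bar\cQ$ gives $\bar\cQ(H,T)^2\le\bar\cQ(H)(k-r)\norm T^2\norm z^2$, so $\norm z^2\ge\rho^2/(k-r)=1/k$. It also gives $\bar\cQ(T)/\norm T^2=(k-r)\norm z^2+v$. Hence,
\[
k\norm z^2+v\ge1+\rho^2+r/k=2 .
\]
However, Lemma~\ref{lem:vector} with $X=0$ and $k$ entries of $\xi$ equal to one gives $k\norm z^2+v\le1+\rho<2$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
Let $r=1$, and suppose that a template satisfies $\delta$-$\RIP_2$ with $\delta=0.739$. In Lemma~\ref{lem:vector}, we can write $E=(1+\lambda)\Pi_+-\lambda\Pi_-$ with $\lambda\ge0$ and complementary rank-one orthogonal projectors $\Pi_\pm$. Let $x=a(\Pi_+)$, and write $a(\Pi_-)=\chi x+x'$ with $x'\perp x$. Then
\[
z=\omega x-\lambda x',\qquad\omega=1-\lambda(\chi-1).
\]
Since $x'=a(\Pi_--\chi\Pi_+)$ is orthogonal to $a(\Pi_+)$, the RIP on the span of $\Pi_\pm$ yields
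\begin{equation}\label{eq:chi}
\norm{x'}^2\ge(1-\delta)(1+\chi^2),\qquad\abs\chi\le\delta\sqrt{1+\chi^2}.
\end{equation}
The choice $X=0$, $\xi=(1,1)$ gives $v\le1+\delta-2\norm z^2$. The choice $X=s\Pi_+$, $\xi=-1$ then gives
\[
(1-\delta)(1+s^2)\le\norm{sx-z}^2+v\le(s^2-2s\omega-\omega^2)\norm x^2-\lambda^2\norm{x'}^2+1+\delta .
\]
The coefficient of $\norm x^2$ vanishes for $s=(1+\sqrt2)\omega$, so
\[
(1+\sqrt2)^2\omega^2+\lambda^2(1+\chi^2)\le\frac{2\delta}{1-\delta}.
\]
By \eqref{eq:chi}, $\chi-1\le(\delta-\sqrt{1-\delta^2})\sqrt{1+\chi^2}$. Applying the Cauchy--Schwarz inequality to $1=\omega+\lambda(\chi-1)$, we obtain
\[
\frac{1-\delta}{2\delta}\le(\sqrt2-1)^2+\big(\delta-\sqrt{1-\delta^2}\big)^2 .
\]
At $\delta=0.739$, the left side exceeds $0.1765$ and the right side is below $0.1759$. This is a contradiction. Since the infimum is attained, $\dc(1,2)>0.739$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

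The argument has two parts. First, we design an algorithm that grows a subspace correlated with $M^*$, and show that it can stall only if the instance approximately contains a template. Second, we show that every template can be turned into a hard instance by placing a planted clique in its hidden block.

\subsection{Necessary Conditions for the Algorithm to Stall}\label{sec:stall}

In this subsection and the next, constants in $O(\cdot)$ depend only on $r$. Let $\cA$ satisfy $\delta$-$\RIP_k$, and suppose that we know a matrix $M_0$ with
\begin{equation}\label{eq:start}
M_0\succeq0,\qquad\rank(M_0)\le r,\qquad\norm{M_0-M^*}_F\le1 .
\end{equation}
Write $M^*=ZZ^T$ with $Z\in\RR^{n\times r}$, and fix $V\in\RR^{n\times r}$ with orthonormal columns whose span contains the range of $Z$. Let $S\subseteq\RR^n$ be a subspace of dimension at least $r$ containing the range of $M_0$. With $P$ the orthogonal projector onto $S$, define
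\[
E=M^*-PM^*P,\qquad T=(I-P)\begin{bmatrix}M^*V&Z\end{bmatrix}\in\RR^{n\times2r}.
\]
The matrix $E$ is the part of $M^*$ that remains to be found. Since $M_0=PM_0P$, we have $\norm E_F\le1$. Moreover, $\rank(T)\le r$ and
\[
\norm T_F^2=\norm{(I-P)M^*}_F^2+\tr\big((I-P)M^*(I-P)\big)\le1+\sqrt r\le2r .
\]
Let $\bar U\in\RR^{n\times r}$ have orthonormal columns in $S$ whose span contains the range of $PZ$. Then
\begin{equation}\label{eq:E}
E=TC_0\bar U^T+\bar UC_0^TT^T+TG_0T^T,\qquad
C_0=\begin{bmatrix}V^T\bar U\\0\end{bmatrix},\quad
G_0=\begin{bmatrix}0&0\\0&I_r\end{bmatrix}.
\end{equation}
The algorithm will use matrices $K$ and $U$, with the columns of $U$ in $S$, such that
\begin{equation}\label{eq:guess}
\norm{K-PM^*P}_*\le\epsilon,\qquad\norm{U-\bar U}_F\le\epsilon,\qquad\eta\le\epsilon\le1 .
\end{equation}
By \eqref{eq:nuc}, the known vector $e=d-\cA(K)$ is then within $O(\epsilon)$ of $\cA(E)$.

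The decoys will be Gaussian imitations of $T$. Let $\cS$ be the set of positive semidefinite matrices of trace at most $2r$ on the space $(S^\perp)^{2r}$. It contains $\Sigma^*=(\vect T)(\vect T)^T$. For $\Sigma\in\cS$, the notation $X\sim\Sigma$ means that $X\in\RR^{n\times2r}$ and $\vect X$ is centered Gaussian with covariance $\Sigma$. Let $x_p$, $t_p$ and $u_p$ denote the columns of $X$, $T$ and $U$. Consider the four-linear form
\[
\Phi(a,a',b,b')=\langle\cA(aa'^T),\cA(bb'^T)\rangle .
\]
We define two families of bilinear forms on $\RR^n$:
\begin{itemize}
\item $\cF$ consists of the inner product, the form $\langle e,\cA(aa'^T)\rangle$, and all forms obtained by filling any two arguments of $\Phi$ with columns of $U$;
\item $\cF(\Sigma)$ consists of all forms obtained by filling any two arguments of $\Phi$ with columns of $X\sim\Sigma$ and taking the expectation.
\end{itemize}
Both families have $O(1)$ members, each of operator norm $O(1)$. We call $(S,K,U,\Sigma)$ \emph{$\epsilon$-regular} if \eqref{eq:guess} holds and, for all $\varphi\in\cF\cup\cF(\Sigma)$ and all column indices,
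\begin{subequations}
\begin{gather}
\abs{\EE\varphi(x_p,x_{p'})-\varphi(t_p,t_{p'})}\le\epsilon,\label{eq:R1}\\
\abs{\varphi(t_p,u_{p'})}+\abs{\varphi(u_{p'},t_p)}\le\epsilon,\label{eq:R2}\\
\norm\Sigma_F^2\le\epsilon.\label{eq:R3}
\end{gather}
\end{subequations}

\begin{lemma}\label{lem:stall}
For all $\delta<\dc(r,k)$ and $\zeta>0$, there is $\epsilon_0=\epsilon_0(r,k,\delta,\zeta)>0$ such that $\norm E_F\le\zeta$ whenever $(S,K,U,\Sigma)$ is $\epsilon_0$-regular.
\end{lemma}
\begin{proof}
Otherwise, there is a sequence of instances, of arbitrary dimensions, with $\epsilon$-regular tuples such that $\epsilon\to0$ and $\norm E_F>\zeta$. We will construct a template satisfying $\delta$-$\RIP_k$. We pass to subsequences freely, so that all bounded quantities of fixed dimension converge.

Let $\Omega=\lim T^TT$ and $q=\rank(\Omega)\le r$. By \eqref{eq:E}, $q\ge1$. Write $\Omega=O\Lambda O^T$, where $O$ has $q$ orthonormal columns and $\Lambda$ is positive diagonal. With independent $X_1,X_2,\dots\sim\Sigma$, put
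\[
Y_0=TO\Lambda^{-1/2},\qquad Y_j=X_jO\Lambda^{-1/2}\quad(j\ge1),\qquad\cD(N)=\EE\,Y_1NY_1^T .
\]
Then $Y_0^TY_0\to I_q$ and $\norm{T-Y_0\Lambda^{1/2}O^T}_F\to0$. Let $C=\Lambda^{1/2}O^T\lim C_0$ and $G=\Lambda^{1/2}O^TG_0O\Lambda^{1/2}\succeq0$. Equation \eqref{eq:E} becomes
\begin{equation}\label{eq:Elim}
E=Y_0CU^T+UC^TY_0^T+Y_0GY_0^T+o(1).
\end{equation}
The error has bounded rank, so it tends to zero in nuclear norm. Since $\norm E_F>\zeta$, we have $(C,G)\ne0$.

For $w=(W',W)$, let
\[
b(w,N)=\cA\big(UW'Y_0^T+Y_0WU^T+Y_0NY_0^T-\cD(N)\big).
\]
Define three positive semidefinite forms by
\begin{align*}
\alpha(B,N)&=\lim\norm{\cA(UBU^T+\cD(N))}^2,\\
\beta(w,N)&=\lim\norm{b(w,N)}^2,\\
\gamma(N,N')&=\lim\tfrac12\,\EE\norm{\cA(Y_1NY_2^T+Y_2N'Y_1^T)}^2 .
\end{align*}
Their coefficients are bounded by \eqref{eq:nuc}, and $\gamma(N,N')=\gamma(N',N)$.

Suppose that $f$ is $e$, $\cA(UBU^T)$ or $\cA(\cD(N'))$ for fixed $B$ and $N'$. The form $\langle f,\cA(aa'^T)\rangle$ is then a fixed linear combination of members of $\cF\cup\cF(\Sigma)$. By \eqref{eq:R1} and \eqref{eq:R2},
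\begin{equation}\label{eq:orth}
\langle f,b(w,N)\rangle\to0 .
\end{equation}
On the other hand, \eqref{eq:Elim} gives $b((C^T,C),G)=e-\cA(\cD(G))+o(1)$. Hence, \eqref{eq:orth} implies $\beta((C^T,C),G)=0$. After normalizing $(C,G)$, we have a template.

To verify its RIP, fix $J$ and a matrix $M$ of rank at most $k$ on $\RR^r\oplus(\RR^q)^{J+1}$. Let $Y=[U,Y_0,\dots,Y_J]$. We have $U^TY_j=0$, and $\EE Y_j^TY_j\to I_q$ by \eqref{eq:R1}. All entries of $Y_j^TY_l$ have variance tending to zero by \eqref{eq:R3}, and have mean zero when $j\ne l$. Therefore, $Y^TY\to I$ in mean square, and
\[
\EE\norm{YMY^T}_F^2\to\norm M_F^2 .
\]
Since $\rank(YMY^T)\le k$, it suffices to prove that $\EE\norm{\cA(YMY^T)}^2$ converges to \eqref{eq:template}. The random vector $\cA(YMY^T)$ is the sum of the following terms, which are mutually orthogonal in mean square.
\begin{enumerate}
\item Its mean is $\cA\big(UM_{\star\star}U^T+\cD(\sum_{j\ge0}M_{jj})\big)+b(w_0(M),M_{00})$. By \eqref{eq:orth}, the squared norm tends to $\alpha(t(M))+\beta(w_0(M),M_{00})$.
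\item For each $j\ge1$, the part linear in $Y_j$ is
\[
\cA(UM_{\star j}Y_j^T+Y_jM_{j\star}U^T)+\cA(Y_0M_{0j}Y_j^T+Y_jM_{j0}Y_0^T).
\]
By \eqref{eq:R1} for $\cF$, the mean square of the first summand tends to $\beta(w_j(M),0)$. By \eqref{eq:R1} for $\cF(\Sigma)$, that of the second tends to $2\gamma(M_{0j},M_{j0})$. Their expected inner product tends to zero by \eqref{eq:R2} for $\cF(\Sigma)$.
\item For $1\le j<l$, there is the term $\cA(Y_jM_{jl}Y_l^T+Y_lM_{lj}Y_j^T)$, whose mean square tends to $2\gamma(M_{jl},M_{lj})$.
\item For $j\ge1$, there is the term $\cA(Y_jM_{jj}Y_j^T-\cD(M_{jj}))$, whose mean square tends to $\gamma(M_{jj},M_{jj})$. Indeed, a bilinear form $\psi$ and independent identically distributed centered Gaussians $g,g'$ satisfy $\operatorname{Var}\psi(g,g)=\frac12\EE(\psi(g,g')+\psi(g',g))^2$.
\end{enumerate}
These limits add up to \eqref{eq:template}. The template thus satisfies $\delta$-$\RIP_k$, contradicting $\delta<\dc(r,k)$.
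\end{proof}

\subsection{Recovery below the Threshold}

We describe the algorithm as if it could receive \emph{advice}, meaning a number of bits that may depend on $M^*$. The number of bits is bounded in terms of $r$ and $\epsilon$ alone. For example, the advice may give the value of a bounded quantity to a fixed accuracy. Trying all possible advice multiplies the running time by a constant.

The condition \eqref{eq:R1} is not a convex constraint, because the family $\cF(\Sigma)$ depends on $\Sigma$. The next lemma, proved in Appendix~\ref{app}, overcomes this difficulty.

\begin{lemma}\label{lem:match}
Let $g$ be a given linear map on $\cS$, and let $h$ be a given bilinear map on $\cS\times\cS$. Assume that each has $O(1)$ components, all bounded by $O(1)$. For any unknown $\Sigma^*\in\cS$, one can compute with advice, in polynomial time, a matrix $\Sigma\in\cS$ such that
\[
\norm{g(\Sigma)-g(\Sigma^*)}=O(\epsilon),\qquad\norm{h(\Sigma,\Sigma)-h(\Sigma,\Sigma^*)}=O(\epsilon).
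\]
\end{lemma}

\begin{lemma}\label{lem:list}
For all $\delta<\dc(r,k)$ and $\zeta>0$, there is $\epsilon\in(0,1/4]$ with the following property. Given $\cA$, $d$ and $M_0$ such that \eqref{eq:start} holds and $\eta\le\epsilon$, one can compute in polynomial time a list of constant length that contains a matrix within $2\zeta$ of $M^*$ in Frobenius norm.
\end{lemma}
\begin{proof}
Start with an $r$-dimensional subspace $S$ containing the range of $M_0$, and perform $\lceil2r/\epsilon^2\rceil$ rounds of the following steps.
\begin{enumerate}
\item Obtain $K$ and $U$ satisfying \eqref{eq:guess} from advice, and add $K$ to the list.
\item Apply Lemma~\ref{lem:match}. The components of $g(\Sigma')$ are the numbers $\EE\varphi(x_p,x_{p'})$ with $X\sim\Sigma'$ and $\varphi\in\cF$. The components of $h(\Sigma,\Sigma')$ are the same numbers with $\varphi\in\cF(\Sigma)$, together with $\langle\Sigma,\Sigma'\rangle$. Let $\Sigma$ be the output.
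\item Enlarge $S$ to $S'$ by adding two kinds of vectors. The first are the vectors representing the functionals $\varphi(\cdot,u_p)$ and $\varphi(u_p,\cdot)$ for $\varphi\in\cF\cup\cF(\Sigma)$. The second are the columns of the eigenvectors of $\Sigma$ with eigenvalue at least $\epsilon$, viewed as $n\times2r$ matrices.
\end{enumerate}
Each round adds $O(1/\epsilon)$ dimensions, so $\dim S$ stays bounded. The matrix $PM^*P-M_0$ is supported on $S\times S$ and has Frobenius norm at most one. Hence, Step~1 needs only a bounded amount of advice.

Suppose that the advice is correct, and let $P'$ be the projector onto $S'$. A round decreases $\norm T_F^2$ by $\norm{P'T}_F^2$. Since $\norm T_F^2\le2r$ initially, some round has $\norm{P'T}_F\le\epsilon$. In that round, \eqref{eq:R1} holds with $O(\epsilon)$ in place of $\epsilon$ by Step~2, and so does \eqref{eq:R2} by Step~3. Splitting the spectrum of $\Sigma$ at $\epsilon$ gives
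\[
\norm\Sigma_F^2=\langle\Sigma,\Sigma^*\rangle+O(\epsilon)\le\epsilon\norm T_F^2+2r\norm{P'T}_F^2+O(\epsilon)=O(\epsilon).
\]
For sufficiently small $\epsilon\le\min\{\zeta,1/4\}$, the tuple $(S,K,U,\Sigma)$ is thus $\epsilon_0$-regular. Lemma~\ref{lem:stall} gives $\norm{K-M^*}_F\le\epsilon+\norm E_F\le2\zeta$. Take the union of the lists over all advice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\zeta=\sqrt{1-\delta}/48$, and take $\epsilon$ from Lemma~\ref{lem:list}. The algorithm maintains a matrix $M_0\succeq0$ of rank at most $r$, initially zero. Let $R=\norm{\cA(M_0)-d}$ be its residual. By the RIP,
\begin{equation}\label{eq:residual}
\norm{M_0-M^*}_F\le\frac{R+\eta}{\sqrt{1-\delta}} .
\end{equation}
If $R=0$, stop. Otherwise, set $\lambda=2R/\sqrt{1-\delta}$, run Lemma~\ref{lem:list} on $(\cA,d/\lambda,M_0/\lambda)$, and multiply the list by $\lambda$. Replace each member by a nearest positive semidefinite matrix of rank at most $r$. Among these matrices and $M_0$, keep one with the smallest residual.

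If $\eta\le\epsilon R$, the hypotheses of the lemma hold by \eqref{eq:residual}. Some candidate is then within $4\zeta\lambda$ of $M^*$, and its residual is at most $4\sqrt2\zeta\lambda+\eta\le R/2$. The residual never increases, so $R\le\max\{\eta/\epsilon,2^{-\ell}\norm d\}$ after $\ell$ iterations. The error bound follows from \eqref{eq:residual}.

The parameters $r,k,\delta$ affect the number of advice strings, the number of rounds and the accuracy of the subproblems. They therefore enter the running time only through a constant factor.
\end{proof}

\subsection{Measurement Operators from a Planted Clique}

To realize a template, we need an operator that nearly annihilates $yy^T$ for a hidden vector $y$ and nearly preserves the norm of the component orthogonal to $yy^T$. The natural candidate is $M\mapsto M-(y^TMy)yy^T$. A hard planted clique instance is too noisy to implement this map directly. It does, however, implement maps that send a tensor power of the clique indicator to a strictly \emph{lower} power. We will therefore spread $y$ over many powers and use a triangular operator.

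\begin{lemma}\label{lem:gadget}
For every $\theta\in(0,1)$, there are an integer $D$ and a polynomial-time algorithm that maps a $D$-uniform hypergraph on $\nu$ vertices to a list of pairs of linear maps $\cP:\RR^{n\times n}\to\RR^n$ and $\cB:\RR^{n\times n}\to\RR^{n\times n}$. The following statements hold with probability $1-o(1)$.
\begin{enumerate}
\item In the null model, every pair satisfies $\norm{\cB(M)-M}_F\le o(1)\norm M_*$ for all $M$.
\item In the planted model with clique size $\kappa=\lceil\nu^{1/2-1/(4D)}\rceil$, there are a pair in the list and a unit vector $y$ such that, for all $M$,
\begin{gather*}
\norm{\cP(M)-(y^TMy)y}\le\theta\norm M_*,\\
\big\lvert\norm{\cB(M)}_F^2-\norm M_F^2+(y^TMy)^2\big\rvert\le2\theta\norm M_*^2 .
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Weights.} Choose $L$ so that $\theta_0=1/((1+\theta)^L-1)\le\theta$, and let $D=8L$. Put $p_i=\theta\theta_0(1+\theta)^{L-1-i}$ for $0\le i<L$, and $p_i=0$ for all other integers. Then $\sum_ip_i=1$, and $p_i\le\theta(\theta+\sum_{i'>i}p_{i'})$ for every integer $i$. Averaging translates of this inequality shows that the convolution $\bar p_s=\sum_{i+j=s}p_ip_j$ satisfies
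\begin{equation}\label{eq:tail}
\bar p_s\le\theta\tau_s,\qquad\text{where }\tau_s=\theta+\sum_{s'>s}\bar p_{s'} .
\end{equation}

\emph{Ideal maps.} Let $x\in\RR^\nu$ be the indicator of the clique divided by $\sqrt\kappa$. Identify $\RR^n$ with $\bigoplus_{i=0}^{L-1}(\RR^\nu)^{\otimes(L+i)}$, and let $x_i=x^{\otimes(L+i)}$. Define
\[
y=\sum_i\sqrt{p_i}\,x_i,\qquad B_s=\sum_{i+j=s}\sqrt{p_ip_j/\bar p_s}\;x_ix_j^T\quad(0\le s\le2L-2).
\]
The matrices $B_s$ are orthonormal, and $yy^T=\sum_s\sqrt{\bar p_s}B_s$. Let
\[
\cP_0(M)=(y^TMy)y,\qquad
\cB_0(M)=M-\sum_{s<s'}\frac{\sqrt{\bar p_s\bar p_{s'}}}{\tau_s}\langle B_{s'},M\rangle B_s .
\]
We claim that
\begin{equation}\label{eq:ideal}
0\le\norm{\cB_0(M)}_F^2-\norm M_F^2+(y^TMy)^2\le\theta\norm M_F^2 .
\end{equation}
The map $\cB_0$ preserves the span of the $B_s$ and is the identity on its orthogonal complement. We may therefore assume that $M=\sum_s\mu_sB_s$. Append a last coordinate $0$ to $\mu$, and let $u=(\sqrt{\bar p_0},\dots,\sqrt{\bar p_{2L-2}},\sqrt\theta)$. With $e_s$ the coordinate vectors, consider the weighted Helmert contrasts
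\[
h_s=e_s-\frac{u_s}{\tau_s}\sum_{s'>s}u_{s'}e_{s'},\qquad0\le s\le2L-2 .
\]
Each $h_s$ is orthogonal to $u$. For $s<s'$, the inner product $\langle h_s,h_{s'}\rangle$ is a multiple of $\langle u,h_{s'}\rangle=0$. Hence, these vectors form an orthogonal basis of $u^\perp$, and $\norm{h_s}^2=1+\bar p_s/\tau_s\in[1,1+\theta]$ by \eqref{eq:tail}. It follows that $\norm{\cB_0(M)}_F^2=\sum_s\langle h_s,\mu\rangle^2$ is between $1$ and $1+\theta$ times
\[
\norm\mu^2-\frac{\langle u,\mu\rangle^2}{1+\theta}.
\]
Since $\langle u,\mu\rangle=y^TMy$, this proves \eqref{eq:ideal}.

\emph{Implementation.} The maps $\cP_0$ and $\cB_0-\mathrm{Id}$ are linear combinations, with coefficients depending only on $\theta$, of the maps
\[
M\mapsto(x_a^TMx_b)\,x_i\qquad\text{and}\qquad M\mapsto(x_a^TMx_b)\,x_ix_j^T\quad(i+j<a+b),
\]
respectively. Each of these is a tensor $x^{\otimes D'}$ with $3\le D'<D$ whose factors are divided into three groups: row input, column input and output. The group sizes are $(L+a,L+b,L+i)$ or $(L+a,L+b,2L+i+j)$. In both cases, each size is strictly less than the sum of the other two. Every group thus has at most $(D'-1)/2$ factors.

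Let $\mathbf H$ be the adjacency tensor of the hypergraph, with entries $1$ on hyperedges, $-1$ on other tuples of distinct vertices, and $0$ elsewhere. For each tuple $(v_1,\dots,v_D)$ of distinct vertices, define a pair $(\cP,\cB)$ by replacing every $x^{\otimes D'}$ above with
\begin{equation}\label{eq:slice}
\kappa^{-D'/2}\,\mathbf H(\cdot,\dots,\cdot,v_1,\dots,v_{D-D'}).
\end{equation}
These pairs form the list, and they can be computed without knowing the clique.

In the null model, \eqref{eq:slice} has mean zero. In the planted model, condition on the clique and choose $v_1,\dots,v_D$ inside it. The mean of \eqref{eq:slice} then differs from $x^{\otimes D'}$ only at clique tuples that repeat a vertex or contain a fixed vertex. This difference has Frobenius norm $O(\kappa^{-1/2})$, where constants now depend on $D$.

Next, evaluate the centered slice of $\mathbf H$ on three fixed unit vectors, one for each group. The result is a linear combination of independent centered signs whose squared coefficients sum to at most $D!$. By Hoeffding's inequality, its absolute value exceeds $\lambda$ with probability at most $2\exp(-\lambda^2/(2D!))$. The three spheres have $1/6$-nets of size $\exp(O(\nu^{(D'-1)/2}))$, and the supremum over the spheres is at most twice the maximum over the nets. Except with probability $e^{-\nu}$, the centered part of \eqref{eq:slice} therefore has trilinear norm
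\[
O\big(\nu^{(D'-1)/4}\kappa^{-D'/2}\big)=O(\nu^{-1/8}).
\]
A union bound makes this hold for the whole list and all groupings. A tensor of trilinear norm $\lambda$ maps $M$ to an output of norm at most $\lambda\norm M_*$. This proves the first statement. In the planted model, it shows that $\cP(M)-\cP_0(M)$ and $\cB(M)-\cB_0(M)$ have norm $o(1)\norm M_*$. The second statement now follows from \eqref{eq:ideal}.
\end{proof}

\subsection{Hardness above the Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that $(r,k,\delta)$ is tractable with constant $c$. Fix a template satisfying $\dc(r,k)$-$\RIP_k$, written as in \eqref{eq:factor}. Let $\theta>0$ be a small constant to be chosen last. Constants in $O(\cdot)$ may depend on the template, $k$ and $c$, but not on $\theta$.

For each pair $(\cP,\cB)$ from Lemma~\ref{lem:gadget}, define an operator on matrices over $\RR^r\oplus(\RR^q)^n$ by
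\[
\cA(M)=\Big(F_1t(M),\ \ \big(F_2w_j(M)\big)_j+\cP\big[(F_3M_{jl})_{j,l}\big],\ \ \cB\big[(F_4M_{jl}+F_5M_{lj})_{j,l}\big]\Big).
\]
Here, $j,l\in\{0,\dots,n-1\}$, and $\cP$ and $\cB$ act separately on each coordinate of an $n\times n$ array of vectors. With $G_\theta=G+\theta I_q$, set
\[
d=\big(F_1(C^TG_\theta^{-1}C,\,G_\theta),\ 0,\ 0\big).
\]

Consider the planted model, with the pair and the vector $y$ provided by the lemma. We first check the RIP. If $\rank(M)\le k$, each coordinate of the two arrays is a fixed linear combination of submatrices of $M$ and $M^T$, so it has nuclear norm $O(\norm M_F)$. Writing $N_y=\sum_{j,l}y_jy_lM_{jl}$, we obtain
\[
\norm{\cA(M)}^2=\alpha(t(M))+\sum_j\beta(w_j(M),y_jN_y)+\sum_{j,l}\gamma(M_{jl},M_{lj})-\gamma(N_y,N_y)+O(\theta)\norm M_F^2 .
\]
The main term is unchanged when the same orthogonal transformation is applied to $y$ and to the block index of $M$. When $y$ is the coordinate vector of block $0$, it equals \eqref{eq:template}. Hence, the RIP constant of $\cA$ is at most $\dc(r,k)+O(\theta)$, which is less than $\delta$ for small $\theta$.

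Next, let
\[
M^*=ZZ^T,\qquad Z=\begin{bmatrix}C^TG_\theta^{-1/2}\\ y\otimes G_\theta^{1/2}\end{bmatrix}.
\]
This matrix has rank $q\le r$ and blocks $M^*_{\star\star}=C^TG_\theta^{-1}C$, $M^*_{j\star}=y_jC$ and $M^*_{jl}=y_jy_lG_\theta$. The first component of $\cA(M^*)-d$ is zero. The second equals $y\otimes(F_2(C^T,C)+F_3G_\theta)+O(\theta)$, which is $O(\theta)$ by \eqref{eq:kernel}. The third is $O(\sqrt\theta)$, because $\norm{\cB(yy^T)}_F^2\le2\theta$. Thus, \eqref{eq:model} holds with a known $\eta=O(\sqrt\theta)$. Rounding the data to rationals with inverse polynomial accuracy preserves these conclusions.

Run the recovery algorithm on $(\cA,d,\eta)$. Delete block row $\star$ of its output, and flatten each remaining block row into a single row. Let $\hat y\in\RR^n$ be a leading unit left singular vector of the resulting matrix. The same rearrangement turns $M^*$ into $y\xi^T$, where $\norm\xi^2=\norm C_F^2+\norm{G_\theta}_F^2\ge1$. If the algorithm succeeds, the best rank-one approximation of its rearranged output is within $2c\eta$ of $y\xi^T$. Hence, $1-\langle\hat y,y\rangle^2\le4c^2\eta^2$, and for small $\theta$,
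\[
\norm{\cB(\hat y\hat y^T)}_F^2\le1-\langle\hat y,y\rangle^4+2\theta=O(\theta)<\tfrac12 .
\]

We now have a test for the hypergraph. Run the algorithm $\nu$ times for each pair in the list, stopping any run that exceeds the polynomial time bound. Accept if some run produces $\norm{\cB(\hat y\hat y^T)}_F^2<1/2$. In the planted model, the test accepts with probability $1-o(1)$. In the null model, with probability $1-o(1)$, every pair satisfies $\norm{\cB(\hat y\hat y^T)}_F\ge1-o(1)$ for all unit vectors $\hat y$, so the test rejects. This contradicts Conjecture~\ref{conj}.
\end{proof}

\section{Application: Rank-1 Matrix Recovery}

We give a family of instances that is covered by Theorem~\ref{thm:alg} although both methods of Section~\ref{sec:intro} fail on it. The construction is of the type used by \citet{DG} and \citet{CZ}. For $n\ge3$, let $M^*=e_1e_1^T$, $d=\cA(M^*)$ and
\[
\cA(M)=\sqrt{\tfrac{12}7}\,\big(M-\tfrac23\langle H,M\rangle H\big),\qquad H=\diag\big(1,-\tfrac12,-\tfrac12,0,\dots,0\big).
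\]
For $\rank(M)\le2$, we have $\langle H,M\rangle^2\le\frac54\norm M_F^2$. Hence, $\cA$ satisfies $\delta$-$\RIP_2$ with $\delta=5/7<0.739$.

Since $\cA(H)=0$, the positive semidefinite matrix $M^*-H$ has the same measurements and the same nuclear norm as $M^*$. Nuclear norm minimization therefore cannot identify $M^*$.

The objective of \eqref{eq:bm} is positive at $X=\sqrt{2/5}\,e_2$. Its gradient vanishes there, and its Hessian is $\frac{12}7\diag(\frac25,\frac43,0,\frac45,\dots,\frac45)$. The zero eigenvalue corresponds to the invariance of the objective under rotations in the plane of $e_2$ and $e_3$. Hence, $X$ lies on a circle of spurious local minima.

For $r=1$ and $k=2$, the resulting thresholds are as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Requirement & Threshold for $\delta$\\
\hline
No spurious second-order critical points & $1/2$\\
Recovery by nuclear norm minimization & between $0.707$ and $0.715$\\
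Stable recovery in polynomial time (under Conjecture~\ref{conj}) & $\dc(1,2)\in(0.739,0.745)$\\
Stable recovery with unlimited time & $1$\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}

We have identified, for each fixed rank and RIP order, the constant up to which a positive semidefinite low-rank matrix can be stably recovered in polynomial time. The algorithm is unconditional, and the matching lower bound assumes the hypergraph planted clique conjecture. Both come from the same finite-dimensional templates, which describe every way in which the algorithm can stall. It remains open to find a closed form for $\dc(r,k)$, to decide the case $\delta=\dc(r,k)$, and to determine the thresholds for exact data and for a rank that grows with the dimension.

\appendix

\section{Proof of Lemma~\ref{lem:match}}\label{app}

Write $h=h_++h_-$, where $h_+$ is symmetric and $h_-$ is antisymmetric. We handle $h_-$ by a minimax argument and $h_+$ by averaging.

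\emph{Step 1.} Let $f_1,f_2,\dots$ be a list of linear functionals, each bounded by $O(1)$ on $\cS$, whose length is bounded in terms of $r$ and $\epsilon$. We show how to find $\Sigma\in\cS$ such that
\begin{equation}\label{eq:step}
\max_i\abs{f_i(\Sigma)-f_i(\Sigma^*)}=O(\epsilon),\qquad\norm{h_-(\Sigma,\Sigma^*)}=O(\epsilon),
\end{equation}
with constants independent of the length of the list. The advice gives numbers $a_i$ within $\epsilon$ of $f_i(\Sigma^*)$. The penalty
\[
\pi(\Sigma)=\max_i\max\{\abs{f_i(\Sigma)-a_i}-\epsilon,\ 0\}
\]
is convex and vanishes at $\Sigma^*$. For a unit vector $\lambda$, consider the game on $\cS\times\cS$ with payoff
\[
\Psi(\Sigma,\Sigma')=\langle\lambda,h_-(\Sigma,\Sigma')\rangle-\pi(\Sigma)/\epsilon+\pi(\Sigma')/\epsilon .
\]
The payoff is concave in $\Sigma$, convex in $\Sigma'$ and antisymmetric, so the value of the game is zero. The set $\cS$ has Frobenius diameter $O(1)$, and $\Psi$ has Lipschitz constant $O(\sqrt n/\epsilon)$. The averaged projected subgradient method \citep{NO} therefore finds, in $O(n/\epsilon^4)$ iterations, a point $\Sigma_\lambda$ with $\Psi(\Sigma_\lambda,\Sigma')\ge-\epsilon$ for all $\Sigma'\in\cS$. Taking $\Sigma'=\Sigma^*$ gives
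\[
\pi(\Sigma_\lambda)=O(\epsilon),\qquad\langle\lambda,h_-(\Sigma_\lambda,\Sigma^*)\rangle\ge-\epsilon .
\]

Do this for all $\lambda$ in an $\epsilon$-net of the unit sphere. Let $p$ be the point of least norm in the convex hull of the vectors $h_-(\Sigma_\lambda,\Sigma^*)$. If $p\ne0$, a net point $\lambda$ within $\epsilon$ of $-p/\norm p$ satisfies
\[
-\epsilon\le\langle\lambda,h_-(\Sigma_\lambda,\Sigma^*)\rangle\le-\norm p+O(\epsilon).
\]
Hence, $\norm p=O(\epsilon)$. The advice gives convex weights within $\epsilon$, in the $\ell_1$ norm, of weights representing $p$. The corresponding combination of the matrices $\Sigma_\lambda$ satisfies \eqref{eq:step}.

\emph{Step 2.} Construct $\Sigma_1,\Sigma_2,\dots$ by Step~1, where the functionals used for $\Sigma_i$ are the components of $g$ and of $h_+(\Sigma_j,\cdot)$ for all $j<i$. The vectors $h_+(\Sigma_j,\Sigma^*)$ lie in a ball of radius $O(1)$ and dimension $O(1)$. After $O((1/\epsilon)^{O(1)})$ steps, the pigeonhole principle gives a set $I$ of at least $1/\epsilon$ indices for which these vectors are within $\epsilon$ of a common vector $a$. The advice specifies $I$. Let $\Sigma$ be the average of $\Sigma_i$ over $i\in I$.

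By linearity, $g(\Sigma)=g(\Sigma^*)+O(\epsilon)$ and $h(\Sigma,\Sigma^*)=a+O(\epsilon)$. For $j<i$ in $I$, the construction gives $h_+(\Sigma_j,\Sigma_i)=a+O(\epsilon)$, and symmetry gives the same for $j>i$. The diagonal pairs have total weight $1/\abs I\le\epsilon$. Therefore,
\[
h(\Sigma,\Sigma)=h_+(\Sigma,\Sigma)=a+O(\epsilon),
\]
which completes the proof. \qed

\end{document}
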